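\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathcal G}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\eps}{\varepsilon}

\title{Minkowski content of simple CLE carpets and two-valued sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the carpet of a $\CLE_\kappa$, $\kappa\in(8/3,4]$, almost surely has a Minkowski content, and that this content is the canonical conformally covariant measure on the carpet. We also prove that the content exists for the two-valued sets of the Gaussian free field whose width exceeds the height gap. For every two-valued set, we expand the area of the conformal $r$-neighbourhood in powers of $r$, with an error of order $r^{2-d/2}\log(1/r)$ where $d$ is the dimension, and we relate the coefficients to imaginary chaos. The proofs rest on exact identities for powers of the conformal radius.
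\end{abstract}
\maketitle

\section{Introduction}

The Minkowski content of a planar set of dimension $d$ is the limit, if there is one, of $r^{d-2}$ times the area of its $r$-neighbourhood. For scaling limits of critical lattice models it plays the role of the number of lattice points in the set. Its existence is a much finer property than the value of the dimension. For SLE curves it was established by Lawler and Rezaei \cite{LR}.

Whole clusters are described by the conformal loop ensembles $\CLE_\kappa$, $\kappa\in(8/3,8)$, of \cite{She,SW}. The set of points surrounded by no loop is called the \emph{carpet} when $\kappa\le4$, in which case the loops are simple and disjoint, and the \emph{gasket} otherwise. Miller and Schoug \cite{MSc} used Liouville quantum gravity to construct a conformally covariant measure on this set, and proved that it is unique. Their construction does not say whether this measure is the Minkowski content, or whether that content exists. Miller and Yuan \cite{MY} recently settled the question for the gasket, $\kappa\in(4,8)$. To our knowledge it has remained open for every carpet, including the one that describes Ising spin clusters ($\kappa=3$).

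The $\CLE_4$ carpet also belongs to a second family, the two-valued sets of the Gaussian free field (GFF) \cite{ASW,AS}. Schoug, Sep\'ulveda and Viklund \cite{SSV} found their dimension and built a measure on them from imaginary chaos. They related this measure to the \emph{conformal} Minkowski content, in which distance is replaced by conformal radius, on the assumption that this content exists. For the particular sets that encode the Ising magnetisation field, Alcalde L\'opez, Heeney and Lis \cite[Section 5.2]{AHL} obtain a box-counting limit, and observe that this does not give the Minkowski content. Two-point functions for $\CLE_4$ are studied in \cite{AL}.

In this article we prove existence of the content for both families. Our starting point is the approach of Powell and Sep\'ulveda \cite{PS} to the quantum length of SLE, which itself draws on \cite{ALS,SSV}. They replace the cut-off $r^{d-2}\I{\CR<r}$ by the power $\delta\CR^{d-2+\delta}$. Powers of the conformal radius transform exactly under conformal maps, so one can prove an identity for fixed $\delta>0$ and then let $\delta\to0$. In \cite{PS} the content is already known to exist when this is done. We use identities of the same kind to prove that it exists, by continuing them analytically to and beyond $\delta=0$.

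\subsection{Results}
Let $D\subsetneq\C$ be simply connected, and let $A\subset D$ be a relatively closed set whose complementary components are simply connected. For $z\in D\setminus A$, let $O(z)$ be the component containing $z$, and set
\[
R(z)=\CR(z,O(z)),\qquad \Delta(z)=\dist(z,\partial O(z)),\qquad R_0(z)=\CR(z,D).
\]
We normalise the zero boundary GFF $\Gamma$ so that its covariance behaves like $-\log|z-w|$. The height gap is then $2\lambda=\pi$, and the two-valued set $\A_{-a,b}$ is defined for $a,b>0$ with $a+b\ge\pi$.

\begin{thm}\label{T:main}
Suppose that either
\begin{enumerate}[(i)]
\item $A$ is the carpet of a $\CLE_\kappa$ in $D$ with $\kappa\in(8/3,4]$, and $d=1+\frac2\kappa+\frac{3\kappa}{32}$; or
\item $A=\A_{-a,b}$ with $a+b>\pi$, and $d=2-\frac{\pi^2}{2(a+b)^2}$.
\end{enumerate}
There are an almost surely non-zero random measure $m$ on $D$, and a constant $K\in[1,4^{2-d}]$ depending only on $\kappa$ or on $a+b$, such that almost surely, for the vague topology on $D$,
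\begin{equation}\label{e:limits}
\lim_{r\to0}r^{d-2}\I{\Delta<r}\,dz=Km,\qquad \lim_{r\to0}r^{d-2}\I{R<r}\,dz=m,\qquad \lim_{\delta\to0}\delta R^{d-2+\delta}\,dz=(2-d)m.
\end{equation}
If $D$ is bounded and has smooth boundary, then $m(D)<\infty$ and almost surely
\begin{equation}\label{e:total}
\lim_{r\to0}r^{d-2}\operatorname{Area}\{z\in\C:\dist(z,A)<r\}=Km(D).
\end{equation}
In case (i), $m$ is a constant multiple of the measure of \cite{MSc}, and
\[
\E[m(dz)]=\frac{-\kappa\cos(4\pi/\kappa)}{8\pi(2-d)}R_0(z)^{d-2}\,dz.
\]
\end{thm}

For two-valued sets we can go well beyond the leading order. Each component of $D\setminus\A_{-a,b}$ carries a label $h_A\in\{-a,b\}$. For $f$ bounded, measurable and compactly supported in $D$, define the one-sided areas
\[
V_r^+(f)=\int f\,\I{R<r,\,h_A=b}\,dz,\qquad V_r^-(f)=\int f\,\I{R<r,\,h_A=-a}\,dz.
\]
With $\Gamma_\eps$ denoting circle averages, we also define, for $|\tau|<\sqrt2$, the imaginary chaos
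\[
\Sigma_\tau(f)=\lim_{\eps\to0}\int f(z)\,\eps^{-\tau^2/2}\sin\big(\tau(\Gamma_\eps(z)+a)\big)\,dz.
\]

\begin{thm}\label{T:tube}
Let $A=\A_{-a,b}$ with $a+b\ge\pi$. Set $\sigma=\pi/(a+b)$, $d_k=2-k^2\sigma^2/2$ and $d=d_1$. For the integers $k\ge1$ with $d_k>d/2$ there are random variables $m_k(f)\in L^2$ such that, as $r\to0$,
\begin{equation}\label{e:tube}
\Big\|V_r^\pm(f)-\sum_{k:\,d_k>d/2}\frac{2(\mp1)^{k+1}}{\pi k}\,m_k(f)\,r^{2-d_k}\Big\|_{L^2}=O\big(r^{2-d/2}\log(1/r)\big).
\end{equation}
Moreover, whenever $k\sigma<\sqrt2$,
\begin{equation}\label{e:chaos}
m_k(f)=\E[\Sigma_{k\sigma}(f)\mid A,h_A].
\end{equation}
\end{thm}

\begin{cor}\label{C:sides}
For $a+b\ge\pi$, the one-sided conformal Minkowski contents $\lim_{r\to0}r^{d-2}V_r^\pm$ exist almost surely as vague limits. They are non-zero, and both are equal to $\frac2\pi m_1$.
\end{cor}

The corollary removes the assumption made in \cite{SSV}. Note that the two sides agree even when $a\neq b$. For the $\CLE_4$ carpet, which is $\A_{-\pi,\pi}$, Theorem \ref{T:tube} gives
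\[
\int f\,\I{R<r}\,dz=m(f)\,r^{1/8}+O_{L^2}\big(r^{17/16}\log(1/r)\big).
\]
There is no term of order $r^{1/2}$, although this is the order of the area contributed by each single loop. The closest result to \eqref{e:tube} that we know is the expansion of Lupu \cite{Lup} for neighbourhoods of sign clusters of the GFF, whose coefficients are Wick powers.

We do not compute $K$, and we do not treat the Euclidean content in the borderline case $a+b=\pi$. The exponent $2-d/2$ is the one that independent contributions from $r^{-d}$ cells would produce, but we do not prove a matching lower bound.

\subsection{Idea of proof}
Write $\alpha=2-d$. Reveal part of $A$, and let $S$ be the conformal radius, seen from a given point, of the region that remains.
\begin{enumerate}
\item Conformal covariance gives an exact identity $\Lambda=\phi\Lambda+\psi$. Here $\Lambda(s)=\E[R^s]$ is explicit, $\phi$ is the corresponding transform of $S$, and $\psi$ comes from the event that the point has already been enclosed. For CLE, the function $1/\Lambda$ is entire. A bound on $\psi$, which involves only one loop, therefore yields moments of $S$ beyond the critical order $\alpha$.
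\item The Euclidean transform $\E[\Delta^s]$ satisfies the same identity up to an error that is analytic near $\Re s=-\alpha$. It thus has a single pole on this line, and we obtain sharp asymptotics for $\P(\Delta<r)$.
\item We explore until all remaining regions have diameter at most $\sqrt r$. They then contribute independently, and (1) and (2) give an almost sure law of large numbers. No two-point estimate is required.
\item For two-valued sets, we trace level lines and write $V_r^\pm$ as a stochastic integral whose variance is governed by the decrease of the Green's function. Brownian motion spends expected time $O(\rho^2)$ within distance $\rho$ of the boundary of any simply connected domain, and this gives \eqref{e:tube}. Then \eqref{e:chaos} follows by analytic continuation from small values of the chaos parameter.
\end{enumerate}
Deducing Minkowski measurability from a pole, as in (2), is a classical method for deterministic fractals \cite{LRZ}. Step (3) is in the spirit of \cite{Gat,GPS}, and the matching of a zero with a pole in (4) appears for $k=1$ in \cite{SSV}.

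Section \ref{s:prelim} collects the results that we use. Section \ref{s:criterion} carries out (2) and (3) in a general setting, and Section \ref{s:cle} applies this to CLE. Section \ref{s:tube} deals with (4), and Section \ref{s:tvs} completes the proof of Theorem \ref{T:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{Conformal radius}
By Koebe's theorem, $\Delta\le R\le4\Delta$. Let $\varphi$ be a conformal map on $\D$ with $\varphi(0)=z$, let $O\subset\D$ be a simply connected domain containing $0$, and put $\Delta'=\dist(0,\partial O)$. Then
\begin{equation}\label{e:distortion}
\CR(z,\varphi(O))=|\varphi'(0)|\CR(0,O),\qquad \Big|\log\frac{\dist(z,\partial\varphi(O))}{|\varphi'(0)|\Delta'}\Big|\le C\Delta',
\end{equation}
with $C$ universal. The second bound follows from the growth theorem if $\Delta'\le1/2$, and from the first identity and Koebe's theorem otherwise.

The next lemma is the argument of \cite[Proposition 3.4]{PS} and \cite[Lemma 6.3]{SSV}.

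\begin{lemma}\label{L:abel}
Let $A$ have zero area, and suppose that $r^{-\alpha}\I{R<r}dz\to m$ vaguely, where $\alpha>0$. Then $\delta R^{\delta-\alpha}dz\to\alpha m$. If $\varphi$ is conformal on $D$ and the first limit also exists for $\varphi(A)$, then it is the push-forward of $|\varphi'|^{2-\alpha}m$.
\end{lemma}

\begin{proof}
Take $f\in C_c(D)$ and let $X_r=r^{-\alpha}\int f\I{R<r}dz$. By Fubini's theorem,
\[
\delta\int fR^{\delta-\alpha}dz=(\alpha-\delta)\int_0^\infty\delta r^{\delta-1}X_r\,dr.
\]
The range $r>1$ contributes $O(\delta)$. On $(0,1)$, the measure $\delta r^{\delta-1}dr$ has mass one and concentrates at $0$. This proves the first claim. The second follows because $\varphi$ multiplies the measure $R^{\delta-\alpha}dz$ by $|\varphi'|^{2-\alpha+\delta}$.
\end{proof}

\subsection{Conformal loop ensembles}
Let $\kappa\in(8/3,4]$ and $\alpha=1-\frac2\kappa-\frac{3\kappa}{32}\in(0,\frac18]$. A $\CLE_\kappa$ in $D$ is a conformally invariant random family of disjoint, non-nested, simple loops in $D$. Each given point is almost surely surrounded by a loop, and in $\D$ only finitely many loops exceed any given diameter. We use three further facts.

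\smallskip\noindent\emph{Restriction} \cite{SW}. Let $U\subset D$ be simply connected. Obtain $U^*$ by removing from $U$ the closure of the union of all loops that are not contained in $U$, together with their interiors. The components of $U^*$ are simply connected. Given the loops not contained in $U$, the loops in these components form independent $\CLE_\kappa$'s.

\smallskip\noindent\emph{Conformal radius} \cite{SSW}. For $\Re s>-\alpha$,
\begin{equation}\label{e:SSW}
\E\big[(R/R_0)^s\big]=\frac{-\cos(4\pi/\kappa)}{\cos\big(\pi\sqrt{(1-4/\kappa)^2-8s/\kappa}\big)}.
\end{equation}
The series given in \cite{SSW} for the corresponding density shows that, for $\eps\le1$,
\begin{equation}\label{e:SSWtail}
\P(R<\eps R_0)=\frac{-\kappa\cos(4\pi/\kappa)}{8\pi\alpha}\,\eps^\alpha+O(\eps^{\alpha+\kappa/4}).
\end{equation}

\smallskip\noindent\emph{Electrical thickness.} Let $\nu$ be the intensity measure of the loops that separate $0$ from $\infty$ in the nested $\CLE_\kappa$ on the sphere \cite{KW}. It is scale invariant. Given such a loop $\eta$, the next one is the loop around $0$ of a $\CLE_\kappa$ in the interior of $\eta$. Write $\CR(\eta)$ for the conformal radius of this interior seen from $0$, and $\operatorname{cap}(\eta)$ for the logarithmic capacity. Ang, Cai, Sun and Wu \cite{ACSW} identify $\nu$ with the SLE loop measure and compute the law of the electrical thickness $\log(\operatorname{cap}/\CR)$. We only need the following consequence of their formula:
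\begin{equation}\label{e:thick}
\int\I{1\le\CR(\eta)\le e}\Big(\frac{\operatorname{cap}(\eta)}{\CR(\eta)}\Big)^p\nu(d\eta)<\infty\qquad\text{for }0\le p<1-\frac\kappa8.
\end{equation}

\subsection{Two-valued sets and imaginary chaos}\label{ss:tvs}
The following facts are from \cite{ASW} and \cite[Section 3]{AS}. The set $A=\A_{-a,b}$ is the unique thin local set of $\Gamma$ whose harmonic function $h_A$ takes only the values $-a$ and $b$. Given $(A,h_A)$, the field $\Gamma-h_A$ is a zero boundary GFF in $D\setminus A$. The law of $(A,h_A)$ is conformally invariant, and when $D=\D$ the complementary components are Jordan domains. One can construct $A$ by first taking a two-valued set with levels in $[-a,b]$, and then taking the two-valued set with levels $-a,b$ in every component whose label is neither $-a$ nor $b$.

The set $A$ is the closure of a countable union of level lines, each drawn in a complementary component of earlier ones. We trace them one after another, in an order that eventually visits every unfinished component. At time $t$, let $R_t(z)$ be the conformal radius of the component containing $z$, let $G_t$ be the Green's function of the complement of the traced set, and let $h_t$ be the conditional mean of $\Gamma$. For fixed $z\ne w$, the processes $R_t(z)$ and $G_t(z,w)$ are continuous and non-increasing. The process $h_t(z)$ is a continuous martingale in $[-a,b]$, with
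\begin{equation}\label{e:bracket}
d\langle h(z)\rangle_t=-d\log R_t(z),\qquad d\langle h(z),h(w)\rangle_t=-dG_t(z,w);
\end{equation}
see \cite[Proposition 6.5]{MSh}. Finally, $(R_t(z),h_t(z))\to(R(z),h_A(z))$ as $t\to\infty$.

In particular, $(\log(R_0/R),h_A)$ at a given point has the law of the exit time and exit position from $(-a,b)$ of a standard Brownian motion started at $0$. Put $\sigma=\pi/(a+b)$ and $\alpha=\sigma^2/2$. The exit time has a density, which is $O(e^{-\alpha t})$ for $t\ge1$, and
\begin{equation}\label{e:TVStail}
\P(R<\eps R_0)=\tfrac4\pi\sin(\sigma a)\,\eps^\alpha+O(\eps^{9\alpha}),\qquad\eps\le1.
\end{equation}

The limit defining $\Sigma_\tau(f)$ exists in $L^2$ for all complex $\tau$ with $|\tau|<\sqrt2$, and it is an analytic $L^2$-valued function of $\tau$. Indeed, the approximations are analytic, and they converge locally uniformly by the usual second moment computation, since $|z-w|^{-|\tau|^2}$ is locally integrable. See \cite{JSW} for background.

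\section{A criterion for the existence of Minkowski content}\label{s:criterion}

In this section all sets are relatively closed, have simply connected complementary components, and almost surely miss any given point. We fix a conformally invariant family of laws $\P_V$ of such sets, indexed by the simply connected domains $V\subsetneq\C$. We assume that for some $c>0$ and $0<\alpha<p<1$,
\begin{equation}\label{e:tail}
\P_\D(R(0)<\eps)=c\,\eps^\alpha+O(\eps^p)\qquad\text{for all }\eps>0.
\end{equation}
Only $\eps\le1$ needs to be checked, as the bound is trivial for larger $\eps$.

\begin{defn}
Let $A$ be a random subset of $D$, not necessarily with law $\P_D$. An \emph{exploration} of $A$ is a $\sigma$-algebra $\G$ together with a $\G$-measurable family of disjoint simply connected subdomains of $D$, called \emph{unexplored}, such that the following hold.
\begin{enumerate}[(a)]
\item Each unexplored domain $V$ has its boundary in $A\cup\partial D$. Given $\G$, the sets $A\cap V$ are independent with laws $\P_V$.
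\item Let $L(z)$ be the event that $z$ lies in an unexplored domain. Outside $L(z)$, the domain $O(z)$ is $\G$-measurable.
\end{enumerate}
We set $S(z)=\CR(z,V)$ if $z$ lies in the unexplored domain $V$, and $S(z)=R(z)$ outside $L(z)$.
\end{defn}

Consider an exploration under $\P_\D$, and omit the argument $z=0$. Let
\[
\Lambda(s)=\E[R^s],\qquad\phi(s)=\E[S^s;L],\qquad\psi(s)=\E[R^s;L^c].
\]
On $L$, the ratio $R/S$ is independent of $\G$ and has the law of $R$, by \eqref{e:distortion}. Hence
\begin{equation}\label{e:identity}
\Lambda(s)=\phi(s)\Lambda(s)+\psi(s),\qquad\Re s>-\alpha.
\end{equation}
If $\E[S^{-p}]<\infty$, then $\phi$ and $\psi$ are analytic for $\Re s>-p$. Since $\Lambda(s)\to\infty$ as $s\downarrow-\alpha$, we then have
\begin{equation}\label{e:one}
\phi(-\alpha)=1.
\end{equation}

\subsection{The Euclidean one-point estimate}

\begin{lemma}\label{L:onepoint}
Suppose that for every real $y\neq0$ there is an exploration under $\P_\D$ with $\E[S^{-p}]<\infty$ and $\P(L,\,S^{iy}\ne1)>0$. Then there is $K\in[1,4^\alpha]$ such that
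\begin{equation}\label{e:onepoint}
\P_V(\Delta(z)<r)=(Kc+o(1))\big(r/\CR(z,V)\big)^\alpha
\end{equation}
as $r/\CR(z,V)\to0$, uniformly in $V$ and $z$.
\end{lemma}

\begin{proof}
By \eqref{e:distortion} it is enough to take $V=\D$ and $z=0$. Let $\hat\Lambda(s)=\E[\Delta^s]$, which is finite for $\Re s>-\alpha$. Fix $y\ne0$ and a corresponding exploration. On $L$, \eqref{e:distortion} gives $\Delta=S\Delta'e^{O(\Delta')}$, where $\Delta'\le1$ is independent of $\G$ and has the law of $\Delta$. Therefore
\[
\hat\Lambda=\phi\hat\Lambda+F,\qquad F(s)=\E[\Delta^s;L^c]+\E\big[\Delta^s-(S\Delta')^s;L\big].
\]
The first integrand is $O(S^{\Re s})$ and the second is $O(S^{\Re s}(\Delta')^{\Re s+1})$, locally uniformly in $s$. As $p<1$, the function $F$ is analytic for $\Re s>-p$.

By \eqref{e:one}, we have $\Re(1-\phi(-\alpha+iy))=\E[S^{-\alpha}\Re(1-S^{iy});L]>0$. Thus $\hat\Lambda=F/(1-\phi)$ extends analytically to a neighbourhood of $-\alpha+iy$. Also $\phi'(-\alpha)=\E[S^{-\alpha}\log S;L]<0$, so $\hat\Lambda$ has at most a simple pole at $-\alpha$. Since $y$ was arbitrary, there is no other singularity on the line $\Re s=-\alpha$.

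We can now apply the Wiener--Ikehara theorem \cite[Chapter III]{Kor} to the non-decreasing function $J(t)=\E[\Delta^{-2\alpha};\Delta\ge e^{-t}]$, whose Laplace--Stieltjes transform is $\hat\Lambda(s-2\alpha)$. It shows that $e^{-\alpha t}J(t)$ converges as $t\to\infty$. Integrating by parts in $\P(\Delta<e^{-t})=\int_{(t,\infty)}e^{-2\alpha u}dJ(u)$, we see that $r^{-\alpha}\P(\Delta<r)$ converges as $r\to0$. The bounds on $K$ come from $\Delta\le R\le4\Delta$.
\end{proof}

\subsection{The law of large numbers}
Call a Borel set $B\subset D$ \emph{admissible} if it is bounded and $\int_BR_0^{-p}dz<\infty$. Compact subsets of $D$ are admissible, and so is $D$ itself if it is bounded with smooth boundary.

\begin{propn}\label{P:lln}
Assume \eqref{e:onepoint}, and let $A$ be a random subset of $D$. Suppose that there is $q<2(p-\alpha)$ such that, for every $\delta\in(0,1]$, the set $A$ has an exploration whose unexplored domains have diameter at most $\delta$ and whose radii $S_\delta$ satisfy
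\begin{equation}\label{e:moment}
\int_B\E[S_\delta(z)^{-p}]\,dz\le C_B\,\delta^{-q}\qquad\text{for all admissible }B.
\end{equation}
Then there is a random measure $m$ for which \eqref{e:limits} holds almost surely, with $d=2-\alpha$. The second limit also holds in $L^1$ against each $f\in C_c(D)$. If $D$ is bounded with smooth boundary, then $\E[m(D)]<\infty$ and \eqref{e:total} holds.
\end{propn}

\begin{proof}
Let $0\le f\le1$ vanish outside an admissible set, and put
\[
X_r=r^{-\alpha}\int f\I{R<r}\,dz,\qquad\hat X_r=r^{-\alpha}\int f\I{\Delta<r}\,dz\le4^\alpha X_{4r}.
\]
Using \eqref{e:tail} in the exploration with $\delta=1$, we get
\begin{equation}\label{e:first}
\sup_{r>0}\E[X_r]\le C\int f\,\E[S_1^{-\alpha}]\,dz<\infty.
\end{equation}
Let $\G_n$ be the exploration with $\delta=2^{-n}$, and let $M_n=\int fS_\delta^{-\alpha}\mathbf 1_{L(z)}dz$. We compare $X_r$ with $cM_n$ for $r\in[4^{-n-1},4^{-n}]$.

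Given $\G_n$, the only randomness in $X_r$ comes from the contributions of the unexplored domains. These are independent, and each is at most $r^{-\alpha}\delta^2\le4r^{1-\alpha}$. Hence
\[
\E[\operatorname{Var}(X_r\mid\G_n)]\le4r^{1-\alpha}\E[X_r]\le Cr^{1-\alpha},
\]
and the same bound holds for $\hat X_r$. Next we use \eqref{e:tail} on $L(z)$, and $\I{R<r}\le(r/S_\delta)^p$ outside $L(z)$. This gives
\[
\big|\E[X_r\mid\G_n]-cM_n\big|\le Cr^{p-\alpha}\int fS_\delta^{-p}\,dz.
\]
By \eqref{e:moment}, the right-hand side has expectation at most $Cr^{p-\alpha-q/2}$. So for some $\beta>0$,
\[
\E|X_r-cM_n|\le Cr^\beta.
\]
The value $r=4^{-n-1}$ is allowed for both $n$ and $n+1$, and thus $\E|M_{n+1}-M_n|\le C4^{-n\beta}$. It follows that $cM_n$ converges almost surely and in $L^1$ to some $X$, and that $\E|X_r-X|\le Cr^\beta$. By the Borel--Cantelli lemma, $X_r\to X$ almost surely along the sequence $(2^{-j/l})_{j\ge1}$, for every $l\in\mathbb N$. As $r^\alpha X_r$ is monotone in $r$, the convergence holds along all $r\to0$.

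For the Euclidean quantity, fix $\eps>0$. By \eqref{e:onepoint}, and by trivial bounds when $r/S_\delta$ is not small or $L(z)$ fails,
\[
\big|\P(\Delta(z)<r\mid\G_n)-Kc(r/S_\delta)^\alpha\mathbf 1_{L(z)}\big|\le\eps(r/S_\delta)^\alpha\mathbf 1_{L(z)}+C_\eps(r/S_\delta)^p.
\]
Consequently $\E[(|\hat X_r-KcM_n|-\eps M_n)_+]\le C_\eps r^\beta$. We apply the Borel--Cantelli lemma along the same sequences, let $\eps\to0$, and use monotonicity again. This shows that $\hat X_r\to KX$ almost surely.

Letting $f$ range over a suitable countable subset of $C_c(D)$ gives the first two limits in \eqref{e:limits}, and Lemma \ref{L:abel} gives the third. Finally, if $D$ is bounded with smooth boundary, we may take $f=\mathbf 1_D$. By \eqref{e:first}, applied to complements of large compact sets, no mass is lost at the boundary, and so $X=m(D)$. The $r$-neighbourhood of $\partial D$ has area $O(r)=o(r^\alpha)$, and \eqref{e:total} follows.
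\end{proof}

\section{Minkowski content of CLE carpets}\label{s:cle}

Let $\P_V$ be the law of the $\CLE_\kappa$ carpet in $V$. A family of disjoint simply connected domains $U\subset D$ defines an exploration: we reveal the loops contained in none of them, and the unexplored domains are the components of the sets $U^*$. Property (a) follows by applying the restriction property to each $U$ in turn. For $z\in U$, the event $L(z)$ says that the loop around $z$ is contained in $U$. The estimate that we need is the following.

\begin{propn}\label{P:cle}
For $0<p<1-\kappa/8$ there is $C=C(\kappa,p)$ such that, for all $D$, $U$ and $z\in U$,
\[
\E[S(z)^{-p}]\le C\dist(z,\partial U)^{-p}.
\]
\end{propn}

\begin{proof}[Proof of Theorem \ref{T:main}(i) assuming Proposition \ref{P:cle}]
Take $p=2/5$. Then $2\alpha<p<1-\kappa/8$, and \eqref{e:tail} follows from \eqref{e:SSWtail}.

To check the hypothesis of Lemma \ref{L:onepoint}, take $D=\D$ and $U=\varrho\D$. We have $\E[S^{-p}]<\infty$ by the proposition, and $S\le\varrho$ on $L$. The loop around $0$ is a compact subset of $\D$, so $\psi(1)\le\P(L^c)\to0$ as $\varrho\uparrow1$. By \eqref{e:identity}, $\phi(1)\to1$. Hence, given $y\ne0$, we can choose $\varrho$ so that $L$ and $e^{-\pi/|y|}<S<1$ hold together with positive probability. On this event $S^{iy}\ne1$.

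Next, take a square grid whose cells have diameter $\delta$, and let $U$ range over the components of the intersections of $D$ with the open cells. Then $\dist(z,\partial U)$ is the smaller of the distances from $z$ to the grid and to $\partial D$. As $p<1$, Proposition \ref{P:cle} gives \eqref{e:moment} with $q=p$, and $p<2(p-\alpha)$. So Proposition \ref{P:lln} applies. The formula for $\E[m(dz)]$ follows from \eqref{e:SSWtail} and the convergence in $L^1$.

By Lemma \ref{L:abel}, $m$ is conformally covariant with exponent $d$. By its definition as a limit, its restriction to a component of $U^*$ is the content measure of the CLE in that component. Miller and Schoug \cite{MSc} prove that, up to a constant, there is only one measure on the carpet with locally finite expectation that is conformally covariant and respects the restriction property in this way. Thus $m$ is a multiple of their measure.

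It remains to show that $p_0:=\P(m=0)$ vanishes. This probability is less than one and does not depend on $D$. Split $\D$ into its upper and lower halves. Each half almost surely contains a loop. Indeed, a sequence of points tending to $\pm i$ is surrounded by infinitely many distinct loops, and their diameters tend to $0$. So each half contains an unexplored domain, and conditional independence gives $p_0\le p_0^2$.
\end{proof}

We turn to Proposition \ref{P:cle}. Its proof begins with a bound for the single loop $\gamma$ that surrounds $0$ in $\D$. For a loop $\eta$, write $\rad(\eta)=\max_{w\in\eta}|w|$.

\begin{lemma}\label{L:oneloop}
For $0<p<1-\kappa/8$, we have $\E[(\rad(\gamma)/R(0))^p]<\infty$.
\end{lemma}

\begin{proof}
Let $\varphi_\eta$ map $\D$ conformally onto the interior of $\eta$, fixing $0$. Passing to the next loop is a bijection of the loops that separate $0$ from $\infty$ in the nested ensemble. Hence the image of $\nu(d\eta)\otimes\P(d\gamma)$ under $(\eta,\gamma)\mapsto\varphi_\eta(\gamma)$ is $\nu$.

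We have $\CR(\varphi_\eta(\gamma))=\CR(\eta)R(0)$. The growth theorem gives $\rad(\varphi_\eta(\gamma))\ge\CR(\eta)\rad(\gamma)/4$, and the capacity of a loop around $0$ is at least a quarter of its outer radius. So the integral in \eqref{e:thick} is at least
\[
16^{-p}\,\E\Big[\Big(\frac{\rad(\gamma)}{R(0)}\Big)^p\,\nu\big(1\le\CR(\eta)R(0)\le e\big)\Big].
\]
By scale invariance, the $\nu$-mass in this expression is a positive constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:cle}]
Suppose first that $D=\D$, $z=0$ and $U\supset\varrho\D$. On $L^c$ we have $\rad(\gamma)\ge\varrho$, so Lemma \ref{L:oneloop} gives $\psi(-p)\le C\varrho^{-p}$. In particular, $\psi$ is analytic for $\Re s>-(1-\kappa/8)$. By \eqref{e:identity},
\[
\phi(s)=1-\psi(s)/\Lambda(s)\qquad\text{for }\Re s>0,
\]
and by \eqref{e:SSW} the function $1/\Lambda$ extends to an entire function. Thus $\phi$ extends analytically to $\Re s>-(1-\kappa/8)$.

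Now $\phi$ is the Laplace transform of a positive measure on $[0,\infty)$. By Landau's theorem, such a transform is singular at its abscissa of convergence \cite[Chapter II, Theorem 5b]{Wid}. So the expectation defining $\phi$ converges in the whole half-plane $\Re s>-(1-\kappa/8)$, and the displayed identity holds there. We conclude that
\[
\E[S^{-p}]=\phi(-p)+\psi(-p)\le1+C\psi(-p)\le C\varrho^{-p}.
\]

In general, map $(D,z)$ conformally to $(\D,0)$. This divides $S(z)$ by $R_0(z)$. By the growth theorem, the image of $U$ contains $\varrho\D$ with $\varrho=\dist(z,\partial U)/(4R_0(z))$. The result follows.
\end{proof}

\section{The tube formula for two-valued sets}\label{s:tube}

We use the notation of Section \ref{ss:tvs}, and allow any $a+b\ge\pi$. Note that $2-d_k=k^2\alpha$ and $2-d/2=1+\alpha/2$. Fix a bounded function $f$ with compact support in $D$. For a jointly measurable family of predictable processes $H_t(z)$, set
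\[
I[H]=\int f(z)\Big(\int_0^\infty H_t(z)\,dh_t(z)\Big)dz.
\]

\subsection{A variance bound}

\begin{lemma}\label{L:variance}
Let $\rho>0$. Let $T(z)$ be a jointly measurable family of stopping times such that $R_{T(z)}(z)\le\rho$ whenever $T(z)<\infty$. If $|H_t(z)|\le\I{t\ge T(z)}$, then
\[
\E\big[I[H]^2\big]\le C\rho^2\|f\|_\infty\int|f(z)|\,\P(T(z)<\infty)\,dz,
\]
where $C$ is universal.
\end{lemma}

\begin{proof}
We first claim that for every simply connected $U\subsetneq\C$ and $z\in U$,
\begin{equation}\label{e:occupation}
\int_UG_U(z,w)\I{\CR(w,U)\le\rho}\,dw\le C\rho^2.
\end{equation}
Up to a constant, the left-hand side is the expected time that Brownian motion from $z$ spends in $\{\CR(\cdot,U)\le\rho\}$ before leaving $U$. A point $w$ of this set is within distance $\rho$ of $\partial U$. With probability bounded below, Brownian motion from $w$ makes a circuit around $B(w,2\rho)$ by time $\rho^2$, and it must then have left $U$. So \eqref{e:occupation} follows from the strong Markov property.

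By \eqref{e:bracket}, the covariance of the stochastic integrals at $z$ and $w$ is
\[
\E\int_0^\infty H_t(z)H_t(w)\,(-dG_t(z,w)).
\]
Its absolute value is at most $\E[G_{T(z)\vee T(w)}(z,w);\,T(z)\vee T(w)<\infty]$. On the event $T(w)\le T(z)<\infty$ we have $R_{T(z)}(w)\le\rho$. By symmetry in $z$ and $w$, it follows that
\[
\E\big[I[H]^2\big]\le2\|f\|_\infty\int|f(z)|\,\E\Big[\I{T(z)<\infty}\int G_{T(z)}(z,w)\I{R_{T(z)}(w)\le\rho}\,dw\Big]dz.
\]
We conclude by applying \eqref{e:occupation} to the component containing $z$ at time $T(z)$.
\end{proof}

Taking $T(z)$ to be the first time that $R_t(z)\le\rho$, and using \eqref{e:TVStail}, we find that
\begin{equation}\label{e:shell}
\|I[H]\|_{L^2}\le C\rho^{1+\alpha/2}\Big(\|f\|_\infty\int|f|R_0^{-\alpha}dz\Big)^{1/2}\qquad\text{whenever }|H_t|\le\I{R_t\le\rho}.
\end{equation}

\subsection{The expansion}
Put $\theta_t(z)=\sigma(h_t(z)+a)\in[0,\pi]$ and $c_k=2(-1)^{k+1}/(\pi k)$. Let $n\ge1$ be the largest integer with $n^2\alpha<1+\alpha/2$. For $1\le k\le n$, let $H^{(k)}_t=k\sigma R_t^{-k^2\alpha}\cos(k\theta_t)$, and define
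\begin{equation}\label{e:mk}
m_k(f)=\sin(k\sigma a)\int fR_0^{-k^2\alpha}dz+\sum_{j\in\mathbb Z}I\big[H^{(k)}\chi_j\big],\qquad\chi_j=\I{e^{-j-1}<R_t\le e^{-j}}.
\end{equation}
The terms vanish when $j$ is very negative. By \eqref{e:shell}, the $j$th term has norm $O(e^{-j(1+\alpha/2-k^2\alpha)})$, so the series converges in $L^2$.

\begin{proof}[Proof of \eqref{e:tube}]
We start with $V^+_r$. Define
\[
u(v,\theta)=\sum_{k\ge1}c_k\sin(k\theta)e^{-k^2\alpha v}\quad\text{for }v>0,\qquad u(v,\theta)=\frac\theta\pi\quad\text{for }v\le0.
\]
This is the probability that a Brownian motion of variance $\sigma^2$, started at $\theta$, leaves $(0,\pi)$ through $\pi$ and does so no earlier than time $v$. The function $u$ is smooth on $\R\times[0,\pi]$ away from the corner $(0,\pi)$, and it solves $\partial_vu=\alpha\partial_\theta^2u$. By Poisson summation, for $v>0$,
\begin{equation}\label{e:gradient}
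\partial_\theta u(v,\theta)=\frac1\pi-\frac{2}{\sqrt{2\pi\sigma^2v}}\sum_{l\in\mathbb Z}e^{-(\pi-\theta+2\pi l)^2/(2\sigma^2v)}.
\end{equation}
In particular, $|\partial_\theta u|\le C/\max(\sqrt v,\pi-\theta)$ for $0<v\le1$.

Let $v_t=\log(R_t/r)$. Almost surely, the process $(v_t,\theta_t)$ avoids the corner. So $N_t=u(v_t,\theta_t)$ is a bounded martingale with $dN_t=\sigma\partial_\theta u\,dh_t$, and its limit is $\I{R<r,\,h_A=b}$. Hence
\[
V_r^+(f)=\int fN_0\,dz+I[\sigma\partial_\theta u].
\]
We take $r$ so small that $R_0\ge e^2r$ on the support of $f$. For $j\ge0$, let
\[
B_j=\{0\le v\le4^{-j},\ \pi-\theta\le2^{-j}\},\qquad\text{and set}\qquad H=\sigma\partial_\theta u\,\mathbf 1_{B_0^c}-\sum_{k\le n}c_kr^{k^2\alpha}H^{(k)}.
\]
Subtracting \eqref{e:mk}, we obtain
\begin{equation}\label{e:remainder}
V_r^+(f)-\sum_{k\le n}c_km_k(f)r^{k^2\alpha}=O(r^{(n+1)^2\alpha})+\sum_jI[H\chi_j]+I[\sigma\partial_\theta u\,\mathbf 1_{B_0}].
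\end{equation}
The first term on the right is deterministic, and it is $O(r^{1+\alpha/2})$ by the choice of $n$.

For the second term, we use the series for $u$ when $R_t\ge er$, and the fact that $\partial_\theta u$ is bounded outside $B_0$ when $R_t<er$. These give
\[
|H_t|\le C\min\big\{(r/R_t)^{n^2\alpha},\,(r/R_t)^{(n+1)^2\alpha}\big\}.
\]
Recall that $n^2\alpha<1+\alpha/2\le(n+1)^2\alpha$. By \eqref{e:shell}, the terms with $e^{-j}\le r$ have total norm $O(r^{1+\alpha/2})$. There are $O(\log(1/r))$ other non-zero terms, and each has norm $O(r^{1+\alpha/2})$.

For the last term, let $T_j(z)$ be the first time that $(v_t,\theta_t)\in B_j$. From any point of $B_j$, the Brownian motion exits through $\pi$ within time $4^{-j}$ with probability bounded below. In that case $|\log(R/r)|\le4^{-j}$. The bound on the density of the exit time therefore gives
\[
\P(T_j(z)<\infty)\le C4^{-j}r^\alpha.
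\]
On $B_j\setminus B_{j+1}$ we have $|\partial_\theta u|\le C2^j$ by \eqref{e:gradient}. So Lemma \ref{L:variance}, with $\rho=er$, yields
\[
\big\|I[\sigma\partial_\theta u\,\mathbf 1_{B_j\setminus B_{j+1}}]\big\|_{L^2}\le C\,2^j\,r\,(4^{-j}r^\alpha)^{1/2}=Cr^{1+\alpha/2}.
\]
We use this for $j<J:=\lceil\log_2(1/r)\rceil$. For each $z$, the stochastic integral of $\sigma\partial_\theta u\,\mathbf 1_{B_J}$ has second moment at most
\[
\E\big[\langle N\rangle_\infty-\langle N\rangle_{T_J};\,T_J<\infty\big]\le\P(T_J<\infty)\le Cr^{2+\alpha}.
\]
By Minkowski's inequality, its contribution is $O(r^{1+\alpha/2})$ as well. Thus \eqref{e:remainder} has norm $O(r^{1+\alpha/2}\log(1/r))$.

For $V_r^-$ we repeat the argument with $u(v,\pi-\theta)$. As $\sin(k(\pi-\theta))=(-1)^{k+1}\sin(k\theta)$, this replaces $c_k$ by $2/(\pi k)$ and leaves $m_k(f)$ unchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sides}]
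By \eqref{e:tube}, $\|r^{-\alpha}V_r^\pm(f)-\frac2\pi m_1(f)\|_{L^2}=O(r^\beta)$ for some $\beta>0$. The Borel--Cantelli lemma and monotonicity give almost sure convergence, as in the proof of Proposition \ref{P:lln}. In particular, $m_1$ defines a positive random measure.

To see that $m_1\ne0$, we may take $D=\D$ by Lemma \ref{L:abel}. Let $f$ be the indicator of the annulus $\{1-2\eps<|z|<1-\eps\}$, on which $R_0\asymp\eps$. By \eqref{e:mk}, $\E[m_1(f)]\asymp\eps^{1-\alpha}$. By \eqref{e:shell}, the standard deviation of $m_1(f)$ is at most
\[
C\sum_{j:\,e^{-j}\le C\eps}e^{-j(1-\alpha/2)}\,\eps^{(1-\alpha)/2}\le C\eps^{3/2-\alpha}.
\]
Chebyshev's inequality gives $\P(m_1=0)\le C\eps$ for all small $\eps$.
\end{proof}

\subsection{The coefficients and imaginary chaos}

\begin{proof}[Proof of \eqref{e:chaos}]
For $\Re s<\alpha$, let $Z(s)=\int fR^{-s}\I{h_A=b}dz$. If $r_0$ is larger than the supremum of $R_0$ on the support of $f$, then
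\[
Z(s)=r_0^{-s}V_{r_0}^+(f)+s\int_0^{r_0}r^{-s-1}V_r^+(f)\,dr.
\]
By \eqref{e:tube}, $Z$ extends to a meromorphic $L^2$-valued function on $\{\Re s<1+\alpha/2\}$. Its only possible poles are the points $k^2\alpha$ with $k\le n$, where
\begin{equation}\label{e:pole}
Z(s)=\frac{k^2\alpha\,c_k\,m_k(f)}{k^2\alpha-s}+O(1).
\end{equation}

Now take a real $\tau\in(0,\sigma)$. Given $(A,h_A)$, and if $\Delta(z)>\eps$, the variable $\Gamma_\eps(z)$ is Gaussian with mean $h_A(z)$ and variance $\log(R(z)/\eps)$. The points with $\Delta(z)\le\eps$ contribute $O(\eps^{\alpha-\tau^2/2})$ in $L^1$ to the integral that approximates $\Sigma_\tau(f)$, and this tends to $0$. We obtain the identity, due to \cite{SSV},
\[
\E[\Sigma_\tau(f)\mid A,h_A]=\int fR^{-\tau^2/2}\sin\big(\tau(h_A+a)\big)\,dz=\sin(\pi\tau/\sigma)\,Z(\tau^2/2).
\]
The left-hand side is analytic on $\{|\tau|<\sqrt2\}$ and the right-hand side is meromorphic there, so they agree throughout this disc. As $\tau\to k\sigma$, we have
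\[
\sin(\pi\tau/\sigma)\sim(-1)^k\frac\pi\sigma(\tau-k\sigma)\qquad\text{and}\qquad k^2\alpha-\frac{\tau^2}2\sim-k\sigma(\tau-k\sigma).
\]
By \eqref{e:pole}, the right-hand side tends to $(-1)^{k+1}\frac{\pi k}2c_km_k(f)=m_k(f)$. This proves \eqref{e:chaos}, and completes the proof of Theorem \ref{T:tube}.
\end{proof}

\section{Minkowski content of two-valued sets}\label{s:tvs}

Assume now that $a+b>\pi$. To apply Section \ref{s:criterion}, we need explorations in which all unexplored domains carry the same boundary value. Choose levels
\[
\ell_2=\pi-a\in(-a,b)\qquad\text{and}\qquad\ell_1\in\big(-a,\,\min\{0,\ell_2,b-\pi\}\big).
\]
Let $\P_V$ be the law of the two-valued set with levels $-a,b$ for a GFF in $V$ with boundary value $\ell_2$.

In a domain with boundary value $0$ or $\ell_2$, we define a \emph{round} as follows. First take the two-valued set with levels $\ell_1,b$. Then, in each component labelled $\ell_1$, take the two-valued set with levels $-a,\ell_2$. The resulting components with label $-a$ or $b$ are components of the complement of $A$, and we declare those with label $\ell_2$ to be unexplored. By Section \ref{ss:tvs}, a round is an exploration.

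For a round, $\log(R_0/S)$ is the sum of at most two Brownian exit times, from intervals of lengths $b-\ell_1$ and $\pi$. Both lengths are smaller than $a+b$. So for all $p>\alpha$ close enough to $\alpha$,
\begin{equation}\label{e:round}
\E[(S/R_0)^{-p}]<\infty.
\end{equation}
For such $p$, \eqref{e:tail} follows from \eqref{e:TVStail}. Since $S$ has a density, Lemma \ref{L:onepoint} applies and gives \eqref{e:onepoint}. To verify \eqref{e:moment}, we need to know that rounds make domains smaller.

\begin{lemma}\label{L:inside}
There is $\varrho<1$ such that, for a round under $\P_\D$, the origin lies with positive probability in an unexplored domain contained in $\varrho\D$.
\end{lemma}

\begin{proof}
Consider first the two-valued set with levels $-a,\ell_2$ for a GFF in $\D$ with boundary value $\ell_1$. With positive probability it has a component labelled $\ell_2$. This is a Jordan domain other than $\D$, so its closure misses an arc of $\partial\D$. By countability, some fixed arc is missed with positive probability. By M\"obius invariance, any given neighbourhood of a boundary point therefore contains such a component with positive probability.

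Now consider a round. With positive probability its first step produces a Jordan domain labelled $\ell_1$, whose boundary contains a point $\zeta\in\D$. By the previous paragraph, the second step produces an unexplored domain in a small neighbourhood of $\zeta$ with positive probability. Hence, for some fixed $z$, there is a positive probability that $z$ lies in an unexplored domain with closure in $\D$. By M\"obius invariance we may take $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(ii)]
Given $\delta$, perform one round in $D$, and then keep performing rounds in every unexplored domain of diameter larger than $\delta$. For each point this stops after finitely many rounds, since every round encloses the point with a fixed positive probability. The result is an exploration whose unexplored domains have diameter at most $\delta$. We will show that, for $p>\alpha$ close enough to $\alpha$,
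\begin{equation}\label{e:goal}
\E[S_\delta(z)^{-p}]\le CR_0(z)^{-p}+CR_0(z)^{-\alpha}\delta^{\alpha-p}.
\end{equation}
This gives \eqref{e:moment} with $q=p-\alpha$. Proposition \ref{P:lln} then proves \eqref{e:limits} and \eqref{e:total}, and $m=\frac4\pi m_1$ is non-zero by Corollary \ref{C:sides}.

Fix $z$, and follow the successive rounds in the domains containing $z$, ignoring the stopping rule. Call a round \emph{successful} if the event of Lemma \ref{L:inside} occurs, once the current domain and $z$ have been mapped to $\D$ and $0$. After the first round, group the rounds into \emph{stages}. A stage ends when a round is successful, or when $z$ is no longer in an unexplored domain. Let $Y_0$ be the value of $S(z)$ after the first round, and let $Y_j$ be its value after the $j$th stage. Let $L_j$ be the event that $z$ is then in an unexplored domain. We put $Y_{j+1}=Y_j$ outside $L_j$.

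For one round under $\P_\D$, let $\phi_0(s)=\E[S^s;L,\text{ not successful}]$. By \eqref{e:one} and Lemma \ref{L:inside}, we have $\phi_0(-\alpha)<1$. By \eqref{e:round} and continuity, $\phi_0(-p)<1$ for $p$ close to $\alpha$. Summing a geometric series, we see that conditionally on the first $j$ stages,
\begin{equation}\label{e:stage}
\text{the expectation of }(Y_{j+1}/Y_j)^{-p}\text{ is at most }C.
\end{equation}
By \eqref{e:one} and optional stopping, $Y_j^{-\alpha}\mathbf 1_{L_j}$ is a supermartingale. Moreover, on $L_{j+1}$ we have $Y_{j+1}\le\varrho Y_j$, and by the growth theorem the domain containing $z$ after stage $j+1$ has diameter at most $C_1Y_j$.

Let $j_*$ be the first $j$ for which $L_j$ fails or $Y_j\le\delta/C_1$. At $z$, the exploration at scale $\delta$ has stopped by the end of stage $j_*+1$, so $S_\delta(z)\ge Y_{j_*+1}$. Applying \eqref{e:stage} twice,
\[
\E[S_\delta(z)^{-p}]\le C\,\E[Y_{j_*}^{-p}]\le C\,\E[Y_0^{-p}]+C\sum_{j\ge0}\E\big[Y_j^{-p};\,L_j,\ Y_j>\delta/C_1\big].
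\]
The first term is $O(R_0(z)^{-p})$ by \eqref{e:round}. For each $l\in\mathbb Z$, there is at most one $j$ for which $L_j$ holds and $Y_j\in(\varrho^{l+1},\varrho^l]$. Optional stopping therefore gives
\[
\sum_{j\ge0}\E\big[Y_j^{-p};\,L_j,\ \varrho^{l+1}<Y_j\le\varrho^l\big]\le C\varrho^{l(\alpha-p)}\,\E[Y_0^{-\alpha}]\le C\varrho^{l(\alpha-p)}R_0(z)^{-\alpha}.
\]
Summing over those $l$ with $\varrho^l>\delta/C_1$ proves \eqref{e:goal}.
\end{proof}

\end{document}
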